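\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fnorm}[1]{\lVert#1\rVert_F}
\newcommand{\snorm}[1]{\lVert#1\rVert_{\psi_2}}
\newcommand{\Pz}{\mathbb{P}_0}
\newcommand{\Ez}{\mathbb{E}_0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\title{A short proof of posterior contraction under scale-mixed inverse-Wishart priors in growing dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scale mixtures of inverse-Wishart distributions are widely used as weakly informative priors for covariance matrices. For a regression with $q$ responses and $n$ observations, Sarkar, Khare and Ghosh showed that diagonal scale mixtures and the matrix-$F$ prior give posterior contraction of the error covariance matrix at the spectral-norm rate $\sqrt{q/n}$ when $q=o(n)$. Their proof rests on an analysis of the marginal posterior of the latent scale matrix. We give a short proof that does without this analysis. Each of the two full conditional distributions yields one inequality. The two inequalities hold together with high posterior probability, and adding them gives the rate. The argument treats both priors under the original assumptions and provides a finite-sample exponential bound. The rates for the coefficient matrix follow in a few more lines.
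\end{abstract}

\section{Introduction}\label{sec:intro}

The inverse-Wishart (IW) prior for a covariance matrix $\Sigma$ is convenient, but its fixed scale matrix can have a strong effect on inference about small variances \cite{gelman}. A common remedy is to make the scale matrix $D$ random. A diagonal $D$ with independent entries gives the diagonal scale-mixed IW (DSIW) priors, which include those of O'Malley and Zaslavsky \cite{zas} and Huang and Wand \cite{huang}. A Wishart $D$ gives the matrix-$F$ prior studied by Mulder and Pericchi \cite{mulder}.

When $D$ is fixed, the posterior is again IW and can be studied by Wishart concentration. For $n$ Gaussian observations of dimension $q$, Gao and Zhou \cite{gao} obtained the spectral-norm contraction rate $\sqrt{q/n}$ in this way, and Lee and Lee \cite{lee} proved its minimax optimality. Sarkar, Khare and Ghosh \cite[Theorems 4.1 and 4.2]{skg} extended the rate to the DSIW and matrix-$F$ priors, in multi-response regression with sub-Gaussian errors and $q=o(n)$. Bernstein--von Mises theorems for these priors were later obtained in \cite{skgw} when $q^5=o(n)$. We know of no proof of the contraction theorem in its full range other than that of \cite{skg}.

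The difficulty with a random $D$ is to show that it is not too large under the posterior. In \cite{skg} this is done through the marginal posterior of $D$, in which a determinant couples all the entries. For DSIW priors, a Schur complement reduces a ratio of $q$-fold integrals to a ratio of incomplete beta integrals, and both tails of the beta distribution are then estimated. The matrix-$F$ prior needs a further argument, with a covering of the sphere, a block change of variables on the positive definite cone and a comparison of matrix integrals.

All of these steps can be dropped if one bounds $D$ \emph{in terms of $\Sigma$}. Let $S$ be the ridge residual sum-of-squares matrix defined in Section~\ref{sec:post}. The two full conditionals give, with high probability,
\begin{align*}
 \norm{n\Sigma-S-D}&\le C\sqrt{nq}\,\norm{\Sigma} &&\text{(from the law of $\Sigma$ given $D$)},\\
 \norm{D}&\le C(1+q\norm{\Sigma}) &&\text{(from the law of $D$ given $\Sigma$)}.
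\end{align*}
The first is Wishart concentration. The second takes a few lines, because given $\Sigma$ the matrix $D$ has independent entries or is Wishart, and its law does not involve the data. Both are events for the same random pair $(\Sigma,D)$, so a union bound makes them hold together. Adding them gives $\norm{\Sigma-S/n}\le C\sqrt{q/n}\,(1+\norm{\Sigma})$. Since $q/n$ is small, the term $\norm{\Sigma}$ can be absorbed, and it only remains to compare $S/n$ with the true covariance matrix.

The ingredients are known. The full conditionals are those of the Gibbs samplers in \cite{huang,mulder,skg}. Standardizing the IW conditional is the method of \cite{gao,skg}, and \cite{skg} also uses the monotone tail of the mixing density to compare integrals. Our concentration lemma is the usual covering argument \cite{vershynin,rv}. Bounding each of two blocks by the other is familiar from drift conditions for Gibbs samplers \cite{rosenthal,jh}, where it is done in expectation; such conditions are used in \cite[Section 7]{skg} to prove geometric ergodicity. Our contribution is the observation that two such bounds, taken in probability, already prove the contraction theorem. No result of \cite{skg} is used. Apart from elementary properties of the Wishart distribution, we quote only the Hanson--Wright inequality and the standard net bound for the spectral norm.

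Sections~\ref{sec:model} and~\ref{sec:prior} describe the model, the priors and the posterior. The results for $\Sigma$ and for the coefficient matrix are stated in Sections~\ref{sec:sigma} and~\ref{sec:B} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:disc} comments on the scope of the argument.

\medskip
\noindent\textit{Notation.}
We write $\norm{A}$, $\fnorm{A}$ and $|A|$ for the spectral norm, Frobenius norm and determinant, and $\preceq$ for the positive semidefinite order. The letter $C$ denotes a positive constant that may change from line to line. It depends only on the fixed hyperparameters $\nu,c_\nu$ and on the constants in the assumptions in force.

\section{Preliminaries and model formulation}\label{sec:model}

We observe an $n\times q$ response matrix $Y$ and a non-random $n\times p$ design matrix $X$. The \emph{working model} is
\begin{equation}\label{eq:work}
 Y\mid B,\Sigma\sim\mathcal{MN}_{n\times q}(XB,I_n,\Sigma).
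\end{equation}
Here $\mathcal{MN}(M,U,V)$ is the law of $M+U^{1/2}ZV^{1/2}$, where $Z$ has independent $N(0,1)$ entries.

For real $r>q-1$, the Wishart law $\mathcal W(r,V)$ on positive definite $q\times q$ matrices has density proportional to $|W|^{(r-q-1)/2}e^{-\tr(V^{-1}W)/2}$. It is the law of $V^{1/2}W_0V^{1/2}$ with $W_0\sim\mathcal W(r,I_q)$, and $u^TW_0u\sim\chi^2_r$ for every unit vector $u$. We write $\Sigma\sim IW(r,V)$ when $\Sigma^{-1}\sim\mathcal W(r,V^{-1})$. Up to a factor depending only on $r$ and $q$, the density of $\Sigma$ is then $|V|^{r/2}|\Sigma|^{-(r+q+1)/2}e^{-\tr(V\Sigma^{-1})/2}$.

The sub-Gaussian norm of a random variable is $\snorm{\xi}=\sup_{j\ge1}j^{-1/2}(\mathbb E|\xi|^j)^{1/j}$. That of a random vector is the supremum of $\snorm{u^T\xi}$ over unit vectors $u$.

The \emph{true data-generating mechanism} is
\begin{equation}\label{eq:true}
 Y=XB_0+E,
\end{equation}
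where the rows $\epsilon_1^T,\dots,\epsilon_n^T$ of $E$ are i.i.d.\ and sub-Gaussian, with mean zero and covariance matrix $\Sigma_0$. Probability and expectation under \eqref{eq:true} are denoted by $\Pz$ and $\Ez$. The quantities $p,q,X,B_0,\Sigma_0$ and the error law may all depend on $n$.

\section{Prior and posterior distributions}\label{sec:prior}

Fix $\nu>0$ and put $m=\nu+q-1$. Both priors have the form
\begin{equation}\label{eq:prior}
 B\mid\Sigma,D\sim\mathcal{MN}_{p\times q}(0,\lambda^{-1}I_p,\Sigma),\qquad
 \Sigma\mid D\sim IW(m,D),\qquad D\sim\mu,
\end{equation}
where $\lambda>0$ and the mixing measure $\mu$ may depend on $n$.

\subsection{The DSIW prior}
Here $D=c_\nu\operatorname{diag}(\delta_1,\dots,\delta_q)$ for a fixed $c_\nu>0$. The $\delta_i$ are independent, with densities $\pi_i$ on $(0,\infty)$.

\subsection{The matrix-$F$ prior}
Here $\mu(dD)\propto|D|^{(\nu^*-q-1)/2}e^{-\tr(\Psi^{-1}D)/2}\,dD$, with $\Psi$ positive definite. This is the law $\mathcal W(\nu^*,\Psi)$ if $\nu^*>q-1$. We also allow the improper cases $0<\nu^*\le q-1$.

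\subsection{Posterior distributions}\label{sec:post}
Write $\Pi(\cdot\mid Y)$ for the posterior under \eqref{eq:work} and \eqref{eq:prior}, and set
\[
 X_\lambda=X^TX+\lambda I_p,\qquad \tilde B=X_\lambda^{-1}X^TY,\qquad
 H=I_n-XX_\lambda^{-1}X^T,\qquad S=Y^THY.
\]
The following conjugacy calculation is standard (compare \cite[Lemmas 3.1 and 3.2]{skg}).

\begin{lemma}\label{lem:post}
If $S$ is positive definite, then under either prior the posterior is proper, and
\begin{align}
 B\mid\Sigma,D,Y&\sim\mathcal{MN}_{p\times q}(\tilde B,X_\lambda^{-1},\Sigma),\label{eq:condB}\\
 \Sigma\mid D,Y&\sim IW(n+m,\,S+D),\label{eq:condS}\\
 \Pi(dD\mid\Sigma,Y)&\propto|D|^{m/2}e^{-\tr(\Sigma^{-1}D)/2}\,\mu(dD).\label{eq:condD}
\end{align}
\end{lemma}

\begin{proof}
The identity $(Y-XB)^T(Y-XB)+\lambda B^TB=S+(B-\tilde B)^TX_\lambda(B-\tilde B)$ gives \eqref{eq:condB}. Integrating out $B$ leaves a multiple of
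\[
 |D|^{m/2}\,|\Sigma|^{-(n+m+q+1)/2}\,e^{-\tr(\Sigma^{-1}(S+D))/2}\,d\Sigma\,\mu(dD),
\]
from which \eqref{eq:condS} and \eqref{eq:condD} can be read off. The total mass is a multiple of the $\mu$-integral of $|D|^{m/2}|S+D|^{-(n+m)/2}$. This function is at most $|S|^{-n/2}$, which suffices when $\mu$ is proper. It is also at most $|S|^{-(n+m)/2}|D|^{m/2}$, which is integrable in every matrix-$F$ case because $m+\nu^*>q-1$.
\end{proof}

With discrete errors, $S$ can be singular with positive probability. If the posterior is then undefined, we count all posterior tail probabilities as $1$.

\section{Posterior contraction rates for $\Sigma$}\label{sec:sigma}

We keep the assumptions of \cite{skg} and their numbering. None of the constants in them depends on $n$.

\begin{assumption}\label{a1}
$q=o(n)$.
\end{assumption}
\begin{assumption}\label{a2}
$k_\sigma I_q\preceq\Sigma_0\preceq k_\sigma^{-1}I_q$ and $\snorm{\Sigma_0^{-1/2}\epsilon_1}\le\sigma_0$, where $k_\sigma\in(0,1]$ and $\sigma_0<\infty$.
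\end{assumption}
\begin{assumption}[DSIW prior only]\label{a3}
For some $k>0$, every $\pi_i$ is non-increasing on $(k,\infty)$.
\end{assumption}
\begin{assumption}\label{a4}
$p=O(\sqrt{nq})$.
\end{assumption}
\begin{assumption}\label{a5}
For some $k_x\in(0,1]$,
\[
 k_x\le\liminf_{n\to\infty}\lambda_{\min}(X^TX/n)\le\limsup_{n\to\infty}\lambda_{\max}(X^TX/n)\le k_x^{-1}.
\]
\end{assumption}
\begin{assumption}\label{a6}
$\lambda^{-1}+k_x/n\ge\lambda_0\max(\norm{B_0},\norm{B_0}^2)/\sqrt{nq}$ for some $\lambda_0>0$.
\end{assumption}
\begin{assumption}[matrix-$F$ prior only]\label{a7}
$\nu^*\le k_Fq$ for some $k_F<\infty$.
\end{assumption}

Assumptions~\ref{a3} and~\ref{a7} control the scale matrix. Assumptions~\ref{a4}--\ref{a6} control the effect of fitting and shrinking $B$, and any positive $\lambda_0$ will do. From now on, \emph{either prior} means a DSIW prior satisfying Assumption~\ref{a3} or a matrix-$F$ prior satisfying Assumption~\ref{a7}. The main theorem, which comprises Theorems 4.1 and 4.2 of \cite{skg}, is the following.

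\begin{theorem}[\textbf{Posterior contraction rate for the DSIW and matrix-$F$ priors}]\label{th:main}
Take either prior, and let Assumptions~\ref{a1}, \ref{a2} and \ref{a4}--\ref{a6} hold. If $q\to\infty$, there is a constant $M$ such that
\[
 \lim_{n\to\infty}\Ez\,\Pi\Bigl(\norm{\Sigma-\Sigma_0}>M\sqrt{q/n}\;\Big|\;Y\Bigr)=0.
\]
Whether or not $q\to\infty$, the same holds with $M$ replaced by any sequence $M_n\to\infty$.
\end{theorem}

\begin{remark}
The condition $q\to\infty$ belongs to the ``large $q$, large $n$'' setting of \cite{skg}, whose proof uses $e^{-q/2}\to0$. It cannot be omitted when $M$ is fixed. Take $p=q=1$, $X=(1,\dots,1)^T$, $B_0=0$ and $N(0,1)$ errors. Then $S\ge\sum_i(\epsilon_i-\bar\epsilon)^2$, so by \eqref{eq:condS} a posterior draw of $\Sigma$ is at least a ratio $\chi^2_{n-1}/\chi^2_{n+\nu}$ of independent variables. By the central limit theorem, the expectation above has lower limit at least $\mathbb P(N(0,4)>M)>0$.
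\end{remark}

The proof yields a finite-sample statement at no extra cost. The shrinkage bias enters it through
\[
 b=\norm{B_0^TX^THXB_0}.
\]

\begin{theorem}[\textbf{Finite-sample bound}]\label{th:finite}
Take either prior, and let Assumption~\ref{a2} hold. There are constants $c_0,C_0>0$ such that, whenever $t\ge q$ and $\eta:=\sqrt{t/n}+(p+b)/n\le c_0$,
\[
 \Ez\,\Pi\bigl(\norm{\Sigma-\Sigma_0}>C_0\eta\mid Y\bigr)\le8e^{-t}.
\]
The constants depend only on $k_\sigma,\sigma_0,\nu$, and on $(c_\nu,k)$ or $k_F$.
\end{theorem}

\section{Posterior contraction rates for $B$}\label{sec:B}

For completeness we also recover Theorems 5.1 and 5.2 of \cite{skg}. For the Frobenius norm, Assumption~\ref{a6} is replaced by its analogue.

\begin{assumption}\label{a8}
$\lambda^{-1}+k_x/n\ge\lambda_0\max(\fnorm{B_0},\fnorm{B_0}^2)/\sqrt{npq}$ for some $\lambda_0>0$.
\end{assumption}

\begin{theorem}[\textbf{Posterior contraction rates for $B$}]\label{th:B}
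Take either prior, let Assumptions~\ref{a2} and~\ref{a5} hold, and let $p+q\to\infty$.
\begin{enumerate}
\item[(a)] If $p+q=o(n)$ and Assumption~\ref{a6} holds, then for some constant $M$,
\[
 \Ez\,\Pi\bigl(\norm{B-B_0}>M\sqrt{\max(p,q)/n}\mid Y\bigr)\to0.
\]
\item[(b)] If $pq=o(n)$ and Assumption~\ref{a8} holds, then for some constant $M$,
\[
 \Ez\,\Pi\bigl(\fnorm{B-B_0}>M\sqrt{pq/n}\mid Y\bigr)\to0.
\]
\end{enumerate}
\end{theorem}

\section{Proofs of the theorems from Sections~\ref{sec:sigma} and~\ref{sec:B}}\label{sec:proofs}

We use two published facts.

\emph{Net bound} \cite[Lemmas 5.2 and 5.4]{vershynin}. There is a set $\mathcal N$ of at most $9^q$ unit vectors such that $\norm{A}\le2\max_{u\in\mathcal N}|u^TAu|$ for every symmetric $q\times q$ matrix $A$.

\emph{Hanson--Wright inequality} \cite[Theorem 1.1]{rv}. Let $\xi$ have independent centered coordinates with $\snorm{\xi_i}\le K$, and let $Q$ be a non-random square matrix. For $s>0$, with probability at least $1-2e^{-s}$,
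\[
 |\xi^TQ\xi-\mathbb E\,\xi^TQ\xi|\le CK^2\bigl(\fnorm{Q}\sqrt s+\norm{Q}s\bigr),
\]
where $C$ is an absolute constant.

\begin{lemma}\label{lem:conc}
Let $A$ be one of the following matrices:
\begin{enumerate}
\item[(a)] $W-rI_q$, where $W\sim\mathcal W(r,I_q)$;
\item[(b)] $E^TQE-r\Sigma_0$, where $Q$ is a non-random orthogonal projection of rank $r$ and Assumption~\ref{a2} holds.
\end{enumerate}
For $t\ge q$, we have $\norm{A}\le C(\sqrt{rt}+t)$ with probability at least $1-2e^{-t}$.
\end{lemma}

\begin{proof}
For each unit vector $u$, we have $|u^TAu|\le C(\sqrt{rs}+s)$ with probability at least $1-2e^{-s}$. In case (b) this is the Hanson--Wright inequality for $\xi=Eu$. In case (a) it is Chernoff's bound: $\log\mathbb Ee^{\theta(\chi^2_r-r)}\le2r\theta^2$ for $|\theta|\le1/4$, and one takes $\theta=\pm\min(1/4,\sqrt{s/r})$. Now put $s=4t$, take a union bound over $\mathcal N$, and use $9^qe^{-4t}\le e^{-t}$.
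\end{proof}

The next lemma replaces the whole analysis of the marginal posterior of $D$.

\begin{lemma}\label{lem:scale}
Take either prior. For every positive definite $\Sigma$ and every $t\ge q$, the law \eqref{eq:condD} gives probability at least $1-2e^{-t}$ to the event
\begin{equation}\label{eq:D}
 \norm{D}\le C(1+t\norm{\Sigma}).
\end{equation}
\end{lemma}

\begin{proof}
Note that $m\le(\nu+1)t$.

\emph{Matrix-$F$ prior.} The law \eqref{eq:condD} is $\mathcal W(r,V)$ with $r=m+\nu^*\le Ct$ and $V=(\Sigma^{-1}+\Psi^{-1})^{-1}\preceq\Sigma$. Thus $\norm{D}\le\norm{\Sigma}\norm{W}$ with $W\sim\mathcal W(r,I_q)$, and Lemma~\ref{lem:conc}(a) applies.

\emph{DSIW prior.} Under \eqref{eq:condD}, $\delta_i$ has a density $f(x)\propto x^{m/2}e^{-wx}\pi_i(x)$, where $w=c_\nu(\Sigma^{-1})_{ii}/2\ge c_\nu/(2\norm{\Sigma})$. Put $z=k+(m+2t)/w$, so that $z\le C(1+t\norm{\Sigma})$. For $x>z$, Assumption~\ref{a3} gives
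\[
 f(2x)\le2^{m/2}e^{-wx}f(x)\le e^{-2t}f(x).
\]
Hence $\delta_i>2z$ has probability $2\int_z^\infty f(2x)\,dx\le2e^{-2t}$. Sum over $i$ and use $q\le e^t$.
\end{proof}

The last lemma concerns the data alone. Let $P$ be the orthogonal projection onto the column space of $X$.

\begin{lemma}\label{lem:data}
Let Assumption~\ref{a2} hold and let $q\le t\le n$. With $\Pz$-probability at least $1-4e^{-t}$,
\[
 \norm{PE}^2\le C(p+t)\qquad\text{and}\qquad\norm{S-n\Sigma_0}\le C(\sqrt{nt}+p+b).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:conc}(b), with $Q=P$ and with $Q=I_n$, gives the first bound and $\norm{E^TE-n\Sigma_0}\le C\sqrt{nt}$. Write $H=(I_n-P)+G$, where $G=P-XX_\lambda^{-1}X^T$. Then $0\preceq G\preceq P$ and $G\preceq H$, so $\norm{G^{1/2}Y}\le\sqrt b+\norm{PE}$ by \eqref{eq:true}. Since $(I_n-P)X=0$, we have $S=E^TE-E^TPE+Y^TGY$. Therefore
\[
 \norm{S-E^TE}\le3\norm{PE}^2+2b.\qedhere
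\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}

Take $c_0\le1$, so that $1/n\le t/n\le\sqrt{t/n}\le\eta\le1$. Fix $Y$ in the event of Lemma~\ref{lem:data}. Then
\begin{equation}\label{eq:S}
 \norm{S/n-\Sigma_0}\le C\eta.
\end{equation}
Since $\Sigma_0\succeq k_\sigma I_q$, the matrix $S$ is positive definite if $c_0$ is small enough, and Lemma~\ref{lem:post} applies.

Put $T=\Sigma^{-1/2}(S+D)^{1/2}$. By \eqref{eq:condS}, $T^TT\sim\mathcal W(n+m,I_q)$ given $D$ and $Y$. Also $S+D-n\Sigma=\Sigma^{1/2}(TT^T-nI_q)\Sigma^{1/2}$, and $TT^T$ has the same eigenvalues as $T^TT$. As $m\le(\nu+1)t$, Lemma~\ref{lem:conc}(a) shows that
\begin{equation}\label{eq:W}
 \norm{S+D-n\Sigma}\le\norm{\Sigma}\bigl(\norm{T^TT-(n+m)I_q}+m\bigr)\le C\sqrt{nt}\,\norm{\Sigma}
\end{equation}
with probability at least $1-2e^{-t}$ given $D$ and $Y$.

Average this statement over $D$, and that of Lemma~\ref{lem:scale} over $\Sigma$. Each of \eqref{eq:D} and \eqref{eq:W} then fails with probability at most $2e^{-t}$ under the joint posterior of $(\Sigma,D)$. When both hold, \eqref{eq:S} and $\norm{\Sigma_0}\le k_\sigma^{-1}$ give
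\begin{align*}
 \norm{\Sigma-\Sigma_0}
 &\le\frac{\norm{n\Sigma-S-D}}{n}+\frac{\norm{D}}{n}+\norm{S/n-\Sigma_0}\\
 &\le C\eta\,(1+\norm{\Sigma})\le C_1\eta\,(1+\norm{\Sigma-\Sigma_0}),
\end{align*}
with a constant $C_1$ that does not depend on $c_0$. If $c_0\le1/(2C_1)$, this implies $\norm{\Sigma-\Sigma_0}\le2C_1\eta$. The exceptional probabilities are $4e^{-t}$ for the data and $4e^{-t}$ for the posterior, so the theorem holds with $C_0=2C_1$.\qed

\subsection{Proof of Theorem~\ref{th:main}}

Let $\ell=(\lambda^{-1}+k_x/n)^{-1}$. By Assumption~\ref{a5}, for large $n$ every eigenvalue $x$ of $X^TX$ lies in $[nk_x/2,\,2n/k_x]$. The eigenvalues of $X^THX=\lambda X^TXX_\lambda^{-1}$ are the numbers $(\lambda^{-1}+x^{-1})^{-1}$. Hence
\begin{equation}\label{eq:b}
 \norm{X^THX}\le2\ell\qquad\text{and}\qquad b\le2\ell\norm{B_0}^2.
\end{equation}
Assumptions~\ref{a4} and~\ref{a6} now give $p+b\le C\sqrt{nq}$, so $\eta\le C\sqrt{t/n}$ for all $t\ge q$.

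For the first assertion, apply Theorem~\ref{th:finite} with $t=q$; here $\eta\to0$ by Assumption~\ref{a1}. For the second, take $t=q\min(M_n,\sqrt{n/q})$. Then $t\to\infty$, $\eta\to0$ and $\eta=o(M_n\sqrt{q/n})$.\qed

\subsection{Proof of Theorem~\ref{th:B}}

Put $t=p+q$. In both cases $t\to\infty$, $t=o(n)$ and, by \eqref{eq:b}, $b=o(n)$. We work under the joint law of $Y\sim\Pz$ and a posterior draw. By \eqref{eq:condB},
\[
 B-B_0=R-\lambda X_\lambda^{-1}B_0,\qquad
 R=X_\lambda^{-1/2}\bigl(X_\lambda^{-1/2}X^TPE+Z\Sigma^{1/2}\bigr),
\]
where $Z$ is a $p\times q$ standard Gaussian matrix. With probability tending to one, $\norm{\Sigma}\le C$ by Theorem~\ref{th:finite}, $\norm{PE}^2\le Ct$ by Lemma~\ref{lem:data}, and $\norm{Z}^2\le Ct$ by Lemma~\ref{lem:conc}(b) applied to $Z$ with $Q=I_p$. Since $\norm{X_\lambda^{-1/2}X^T}\le1$ and $\norm{X_\lambda^{-1/2}}\le C/\sqrt n$, on this event
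\[
 \norm{R}\le C\sqrt{\max(p,q)/n},\qquad
 \fnorm{R}\le\sqrt{\min(p,q)}\,\norm{R}\le C\sqrt{pq/n}.
\]
Finally, $\lambda X_\lambda^{-1}=(X^TX)^{-1}X^THX$ has norm at most $C\ell/n$ by \eqref{eq:b}. So Assumption~\ref{a6} gives $\norm{\lambda X_\lambda^{-1}B_0}\le C\sqrt{q/n}$, and Assumption~\ref{a8} gives $\fnorm{\lambda X_\lambda^{-1}B_0}\le C\sqrt{pq/n}$.\qed

\section{Discussion}\label{sec:disc}

The mixing measure enters the proof only through posterior propriety and Lemma~\ref{lem:scale}. That lemma is a statement about the prior alone, since \eqref{eq:condD} does not involve the data. The theorems therefore extend to any IW scale mixture with these two properties. For DSIW priors, monotonicity was used only in the form $\pi_i(2x)\le\pi_i(x)$ for $x>k$. For the matrix-$F$ prior, the bounds are uniform in $\Psi$. Theorem~\ref{th:finite} and \eqref{eq:b} also give the observation of \cite{skg} that $p=o(n)$ can replace Assumption~\ref{a4} if only consistency is wanted: take $t=\sqrt{nq}$.

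Our treatment of the residuals differs from that of \cite{skg} in one respect worth recording. Lemma 9.1 there represents a projected sub-Gaussian quadratic form as a Gram matrix of independent isotropic rows, as many as the rank of the projection. This is valid for Gaussian errors but not in general. For example, if $\xi_1,\xi_2,\xi_3$ are independent random signs, the rank-two form $\sum_i(\xi_i-\bar\xi)^2$ takes exactly the values $0$ and $8/3$. If it were a sum of two independent squares of mean one, one of them would be constant, and the sum would be at least $1$. Lemma~\ref{lem:conc}(b) needs no such representation, and so the conclusions of the contraction theorems do hold for all the sub-Gaussian errors considered in \cite{skg}.

\end{document}
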